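\documentclass{amsart}

\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential stability for the Landau equation]{A short proof of exponential stability for the inhomogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

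\begin{abstract}
We give a short proof of the theorem of Carrapatoso, Tristani and Wu on global solutions near a Maxwellian for the Landau equation on the torus, with hard, Maxwellian or moderately soft potentials. All their weights and their decay rate are covered. We first prove one energy inequality for the equation with frozen coefficients. We then use it to construct the solution on a fixed time interval and to compare it with the linearized flow in a weaker norm. The norm of the solution contracts over that interval, and the result follows by iteration. No regularization estimate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
We study the spatially inhomogeneous Landau equation
\begin{equation}\label{eq:landau}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F_{|t=0}=F_0,
\end{equation}
for a particle density $F(t,x,v)$, where $t\ge0$, $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. Fix $\gamma\in[-2,1]$ and set
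$$
a(z)=|z|^\gamma(|z|^2I-z\otimes z),\quad b(z)=\nabla\cdot a=-2|z|^\gamma z,\quad c(z)=\nabla\cdot b=-2(\gamma+3)|z|^\gamma .
$$
Writing $a_g=a*g$, $b_g=b*g$ and $c_g=c*g$ for convolutions in $v$, the collision operator is
$$
Q(g,u)=\nabla_v\cdot(a_g\nabla_vu-b_gu)=a_g:\nabla_v^2u-c_gu .
$$
The Maxwellian $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ is a steady state, and the perturbation $f=F-\mu$ solves
\begin{equation}\label{eq:f}
\partial_tf=\Lambda f+Q(f,f),\qquad f_{|t=0}=f_0,
\end{equation}
where $\Lambda=\cL-v\cdot\nabla_x$ and $\cL u=Q(\mu,u)+Q(u,\mu)$. Let $\varphi_0,\dots,\varphi_4$ be the collision invariants $1,v_1,v_2,v_3,(|v|^2-3)/\sqrt6$, and put
$$
\Pi_0u=\sum_{i=0}^4\Big(\int_{\T^3\times\R^3}u\varphi_i\,dx\,dv\Big)\varphi_i\mu .
$$
Then $\Lambda\Pi_0=0$, and $\Pi_0f_0=0$ means that $F_0$ has the mass, momentum and energy of $\mu$.

\subsection{Notations}
Let $\jv=(1+|v|^2)^{1/2}$. A \emph{weight} is a positive multiple of one of the following functions, to each of which we attach an exponent $\sigma$:
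\begin{itemize}
\item $\jv^k$ with $k>2$, and then $\sigma=0$;
\item $\jv^ke^{r\jv^s}$ with $k\in\R$, $r>0$, $s\in(0,2]$, and $r<1/2$ if $s=2$; then $\sigma=s$.
\end{itemize}
For a weight $w$ we write $w_j=w\jv^{-j(1-\sigma/2)}$ and $\|u\|_{L^2(w)}=\|wu\|_{L^2}$. For $\xi\in\R^3$ let
$$
|\xi|_v^2=\jv^\gamma(|\xi|^2+|v\times\xi|^2)=\jv^\gamma|P_v\xi|^2+\jv^{\gamma+2}|(I-P_v)\xi|^2,
$$
where $P_v$ is the orthogonal projection on $\R v$. We use the norms
\begin{gather*}
\|u\|_{H^1_{v,*}(w)}^2=\int_{\R^3}\big(\jv^{\gamma+\sigma}u^2+|\nabla_vu|_v^2\big)w^2\,dv,\\
\|u\|_{X(w)}^2=\sum_{j=0}^3\int_{\T^3}\|\nabla_x^ju\|^2_{L^2_v(w_j)}dx,\qquad
\|u\|_{Y(w)}^2=\sum_{j=0}^3\int_{\T^3}\|\nabla_x^ju\|^2_{H^1_{v,*}(w_j)}dx .
\end{gather*}
The last two define the spaces called $\mathcal H^3_xL^2_v(w)$ and $\mathcal H^3_x(H^1_{v,*}(w))$ in \cite{CTW}.

We write $A\lesssim B$ for $A\le CB$. Constants may depend on $\gamma$, on the weights and on the decay rate under consideration. They depend on the length $T$ of a time interval only when denoted by $C_T$. An initial value problem on $[0,T]$ holds \emph{weakly} if it holds, with its initial condition, against all test functions in $\cD=C_c^\infty([0,T)\times\T^3\times\R^3)$.

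\subsection{Main results}
\subsubsection{Cauchy theory and convergence to equilibrium}
We keep the hypothesis of \cite{CTW}.

\medskip\noindent
{\bf (H0)} The weight $m$ is one of the following:
\begin{enumerate}[(i)]
\item $m=\jv^k$ with $k>\gamma+7+3/2$, provided that $\gamma\ge0$;
\item $m=e^{r\jv^s}$ with $r>0$ and $\max\{0,-\gamma\}<s<2$;
\item $m=e^{r\jv^2}$ with $0<r<1/2$.
\end{enumerate}

\medskip
Set $X=X(m)$ and $Y=Y(m)$. A \emph{global weak solution} of \eqref{eq:f} is a function which, for every $T>0$, belongs to $L^\infty(0,T;X)\cap L^2(0,T;Y)$ and satisfies \eqref{eq:f} weakly. Let $\lambda_0>0$ be the linear decay rate of Theorem~\ref{thm:MN} below, and define
\begin{equation}\label{eq:lambda1}
\lambda_1=\lambda_0\quad\text{if }\gamma>-2,\qquad\lambda_1=\min\{\lambda_0,4r(1-2r)\}\quad\text{if }\gamma=-2 .
\end{equation}

\begin{thm}\label{thm:main}
Assume {\bf (H0)}. There are $\eps_0,C>0$ such that, for every $f_0\in X$ with $\Pi_0f_0=0$ and $\|f_0\|_X\le\eps_0$, equation \eqref{eq:f} has a unique global weak solution $f$. It is continuous in time with values in $X$, and
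\begin{equation}\label{eq:bound}
\|f\|_{L^\infty(0,\infty;X)}+\|f\|_{L^2(0,\infty;Y)}\le C\|f_0\|_X .
\end{equation}
For every $\lambda_2\in(0,\lambda_1)$ there is $C'>0$, independent of $f_0$, such that
\begin{equation}\label{eq:decay}
\forall\,t\ge0,\qquad\|f(t)\|_X\le C'e^{-\lambda_2t}\|f_0\|_X .
\end{equation}
Finally, if $\mu+f_0\ge0$, then $\mu+f(t)\ge0$ for all $t\ge0$.
\end{thm}

This is the main theorem of Carrapatoso, Tristani and Wu \cite[Theorem 1.1]{CTW}. None of the rates allowed in \cite[Theorem 2.1]{CTW} exceeds \eqref{eq:lambda1}, so the decay is obtained at full strength. Uniqueness holds here with no smallness assumption on the competing solution.

Let us recall the earlier work. Solutions near $\mu$ with the Gaussian weight $\mu^{-1/2}$ were constructed by Guo \cite{Guo} and by Mouhot and Neumann \cite{MN}. To reach the weights {\bf (H0)}, the proof in \cite{CTW} establishes dissipativity in spaces with velocity derivatives and hypoelliptic regularization estimates. It then applies the enlargement theory of \cite{Mouhot,GMM}, proves an $H^{-1}_v\to L^2_v$ estimate for the semigroup, and builds from the semigroup an equivalent norm adapted to the nonlinear problem.

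Such a norm is also used by Carrapatoso and Mischler \cite{CM1} for very soft potentials, and by Cao, Deng and Li \cite{CDL} for the Vlasov--Poisson--Landau system. Another approach, going back to Caflisch \cite{Caflisch}, replaces the equation by a coupled nonlinear system for a slowly decaying part and a Gaussian part; see \cite{BMM,CG} for the Boltzmann equation. In bounded domains, Carrapatoso and Mischler \cite{CM2} freeze the coefficients, as we do, and rely on hypocoercivity and ultracontractivity of the resulting non-autonomous problem.

The proof below needs no regularization estimate, no equivalent norm and no coupled nonlinear system. It uses one auxiliary space, the same for all $m$:
$$
\bar X=X(\bar m),\qquad\bar m=\jv^{7+|\gamma|}.
$$
For $\lambda<\lambda_1$ and small data, a single energy inequality (Proposition~\ref{prop:linear}), used once in $X$ and once in $\bar X$, yields
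\begin{gather*}
\|f(T)\|_X^2\le e^{-2\lambda T}\|f_0\|_X^2+C\int_0^Te^{-2\lambda(T-t)}\|f(t)\|_{\bar X}^2\,dt,\\
\sup_{0\le t\le T}\|f(t)-e^{t\Lambda}f_0\|_{\bar X}\le C_T\|f_0\|_X^2 .
\end{gather*}
Since $e^{t\Lambda}f_0$ decays in $\bar X$, taking first $T$ large and then $f_0$ small gives $\|f(T)\|_X\le e^{-\lambda_2T}\|f_0\|_X$ for any prescribed $\lambda_2<\lambda$. The nonlinear term is thus only estimated on a bounded time interval, where the size of $C_T$ does not matter. The second inequality is a special case of the contraction estimate that produces the solution, so it costs nothing more.

These devices are classical in other settings. Linearized stability through a time-$T$ map can be found in \cite{Henry}, contraction in a weaker norm in \cite{Kato}, and inequalities like the first one above are known as damping estimates in the theory of viscous shocks \cite{MZ}. Our contribution is to show that together they suffice for Theorem~\ref{thm:main}.

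\subsubsection{The linearized equation}
We quote one result on the Landau equation. It is also the starting point of \cite{CTW}, and it defines the rate in the statement.

\begin{thm}[{\cite[Theorems 1.1 and 3.1, Section 5]{MN}}]\label{thm:MN}
Let $\ell\ge1$ be an integer and $E=\{u:\mu^{-1/2}u\in H^\ell(\T^3\times\R^3)\}$. Then $\Lambda$ generates a strongly continuous semigroup on $E$, and there are $C_0,\lambda_0>0$ such that
$$
\forall\,t\ge0,\quad\forall\,u\in E,\qquad\|e^{t\Lambda}(I-\Pi_0)u\|_E\le C_0e^{-\lambda_0t}\|u\|_E .
$$
\end{thm}

We fix any $\ell$ and any $\lambda_0$ for which this estimate holds. It makes no difference below whether the weight in $E$ is placed inside or outside the derivatives. We shall deduce the following.

\begin{thm}\label{thm:lin}
Assume {\bf (H0)} and let $0<\lambda<\lambda_1$. For every $u_0\in X$ with $\Pi_0u_0=0$,
$$
\forall\,t\ge0,\qquad\|e^{t\Lambda}u_0\|_{\bar X}\lesssim e^{-\lambda t}\|u_0\|_X .
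$$
\end{thm}

In place of hypoelliptic regularization, we remove the velocity derivatives from Theorem~\ref{thm:MN} by a reflection symmetry and the Krein--Lax argument for symmetrizable operators \cite{Lax}. A spectral argument of this kind was used for randomized Hamiltonian Monte Carlo in \cite{DPBD}; see also \cite[Section 4.2]{Stoltz}. One Duhamel formula then changes the weight, as in \cite[Section 3]{BDMMS} and \cite{CDL}. The semigroup estimates in $L^p$ and higher Sobolev spaces of \cite[Theorem 1.2]{CTW} are not needed, and we do not reprove them.

Section~\ref{sec:lin} contains the energy inequality and the proof of Theorem~\ref{thm:lin}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:NL}.

\section{The linearized equation}\label{sec:lin}

Throughout this section we assume {\bf (H0)} and fix $\lambda\in(0,\lambda_1)$.

\subsection{Functional spaces}
We work with the three weights
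$$
\cW=\{m,\ \bar m,\ \mu^{-1/2}\},
$$
and set $\lambda_w=\lambda$ for $w=m$ and $\lambda_w=0$ for the other two. We abbreviate $X_\mu=X(\mu^{-1/2})$ and $\bar Y=Y(\bar m)$. Hypothesis {\bf (H0)} gives
\begin{equation}\label{eq:room}
\jv\,\bar m_j\lesssim m_j\qquad(0\le j\le3).
\end{equation}
In particular $X(w)\subset\bar X$ and $Y(w)\subset\bar Y$ for all $w\in\cW$.

Let $H^{-1}_{v,*}(w)$ be the dual of $H^1_{v,*}(w)$ for the pairing of $L^2_v(w)$. Define $Y'(w)$ like $Y(w)$, with $H^{-1}_{v,*}$ in place of $H^1_{v,*}$, and put $\bar Y'=Y'(\bar m)$. Coefficients are measured by
$$
N(g)=\|\jv^{4+|\gamma|}g\|_{L^2_v}.
$$
By the Cauchy--Schwarz inequality and the embedding $H^2(\T^3)\subset L^\infty(\T^3)$,
\begin{equation}\label{eq:N}
\int\jv^{2+|\gamma|}|g|\,dv\lesssim N(g),\qquad\sup_xN(g)+\sum_{j=0}^3\|N(\nabla_x^jg)\|_{L^2_x}\lesssim\|g\|_{\bar X}.
\end{equation}

Finally, let $\chi_n(v)=\chi(v/n)$, where $\chi\in C_c^\infty(\R^3)$ is radial, $0\le\chi\le1$, and $\chi=1$ near $0$. For any weight $w$, the vectors $\nabla w$ and $\nabla(\chi_nw)$ are parallel to $v$. Since $\sigma\le2$, we have, uniformly in $n$,
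\begin{equation}\label{eq:gradw}
|\nabla w|+|\nabla(\chi_nw)|\lesssim\jv^{\sigma-1}w,\qquad|\nabla w|_v^2+|\nabla(\chi_nw)|_v^2\lesssim\jv^{\gamma+\sigma}w^2 .
\end{equation}
It follows that $\chi_nu\to u$ in $H^1_{v,*}(w)$, that $C_c^\infty$ is dense in this space, and that
\begin{equation}\label{eq:equiv}
\|u\|^2_{H^1_{v,*}(w)}\quad\text{is comparable to}\quad\int\jv^{\gamma+\sigma}(wu)^2+|\nabla(wu)|_v^2\,dv .
\end{equation}

\subsection{Splitting of the linearized operator}
As in \cite{CTW}, we write $\Lambda=\cA+\cB$, with
$$
\cA u=Q(u,\mu)+M\one_{|v|\le M}\,u,\qquad\cB u=Q(\mu,u)-v\cdot\nabla_xu-M\one_{|v|\le M}\,u .
$$
The constant $M$ is chosen in Lemma~\ref{lem:diss}.

\subsection{Preliminaries}
We begin with bounds on the coefficients. Part (b) is classical \cite{DL,Guo}; we include its proof for completeness.

\begin{lem}\label{lem:coef}
\begin{enumerate}[(a)]
\item For $\xi,\eta\in\R^3$ and functions $g,U$ of $v$,
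\begin{gather*}
|a_g\xi\cdot\eta|\lesssim N(g)|\xi|_v|\eta|_v,\qquad|b_g|\lesssim N(g)\jv^{\gamma+1},\\
\int|c_g|U^2\lesssim N(g)\int\jv^\gamma(U^2+|\nabla U|^2).
\end{gather*}
\item We have $a_\mu\xi\cdot\xi\gtrsim|\xi|_v^2$ and $b_\mu=-a_\mu v$. As $|v|\to\infty$,
$$
|v|^{-\gamma-2}a_\mu v\cdot v\to2,\qquad|v|^{-\gamma}c_\mu\to-2(\gamma+3).
$$
\item For every weight $w$, $\|\cA g\|_{L^2_v(w)}+\|\cA g\|_{H^{-1}_{v,*}(w)}\lesssim N(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=v-v_*$. Peetre's inequality $\la z\ra^\alpha\lesssim\jv^\alpha\la v_*\ra^{|\alpha|}$ gives
\begin{equation}\label{eq:peetre}
|z|^\alpha\lesssim\jv^\alpha\la v_*\ra^{|\alpha|}\big(1+|z|^\alpha\one_{|z|\le1}\big).
\end{equation}

(a) Since $\gamma\ge-2$,
$$
a(z)\xi\cdot\xi=|z|^\gamma|z\times\xi|^2\lesssim\la z\ra^\gamma(|\xi|^2+|z\times\xi|^2)\lesssim\la v_*\ra^{2+|\gamma|}|\xi|_v^2 .
$$
As $a(z)\ge0$, the bound on $a_g$ follows from \eqref{eq:N}. For $b_g$, use \eqref{eq:peetre} with $\alpha=\gamma+1\ge-1$, noting that $|z|^\alpha\one_{|z|\le1}\in L^2$. For $c_g$, use \eqref{eq:peetre} with $\alpha=\gamma$ and Hardy's inequality $\int|v-v_*|^{-2}\phi^2\,dv\le4\int|\nabla\phi|^2\,dv$ with $\phi=\jv^{\gamma/2}U$.

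(b) Let $D=\{|v_*|\le1\}$ if $|v|\ge2$, and $D=\{3\le|v_*|\le4\}$ otherwise. On $D$, the quantity $|z|$ is comparable to $\jv$ and $\mu(v_*)\gtrsim1$. Hence
$$
a_\mu\xi\cdot\xi\gtrsim\jv^\gamma\int_D|v\times\xi-v_*\times\xi|^2\,dv_*\gtrsim|\xi|_v^2,
$$
because the cross term is odd in $v_*$. Next, $a(z)z=0$ gives
$$
b_\mu=a*\nabla\mu=-\int a(z)v_*\,\mu(v_*)\,dv_*=-a_\mu v .
$$
Finally, $a_\mu v\cdot v=\int|z|^\gamma|v\times v_*|^2\mu(v_*)\,dv_*$, and $\int|e\times v_*|^2\mu(v_*)\,dv_*=2$ for any unit vector $e$. In this integral and in $c_\mu$, the region $|z|\le1$ contributes $O(e^{-|v|^2/4})$. On its complement, \eqref{eq:peetre} and dominated convergence give the two limits.

(c) By (a) and \eqref{eq:peetre},
$$
|Q(g,\mu)|\lesssim\jv^{\gamma+4}\mu\,\Big(N(g)+\big(|\cdot|^\gamma\one_{|\cdot|\le1}\big)*\big(\la\cdot\ra^{|\gamma|}|g|\big)\Big).
$$
The convolution has $L^2$ norm $\lesssim N(g)$ by Young's inequality, and $w\mu$ decays faster than any power. Thus $\|\jv\cA g\|_{L^2_v(w)}\lesssim N(g)$. This controls both norms, since $\gamma+\sigma\ge-2$.
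\end{proof}

For a weight $w$, or a truncated weight $\chi_nw$, define
\begin{equation}\label{eq:q}
q_w(g;u)=-\int a_g\nabla(wu)\cdot\nabla(wu)+\int\Big(a_g\nabla w\cdot\nabla w+w\,b_g\cdot\nabla w-\tfrac12c_gw^2\Big)u^2 .
\end{equation}
If $w$ or $u$ has compact support, then
\begin{equation}\label{eq:ibp}
q_w(g;u)=\int Q(g,u)\,u\,w^2\,dv .
\end{equation}
Indeed, with $U=wu$ we have $w\nabla u=\nabla U-u\nabla w$ and $\nabla(w^2u)=w(\nabla U+u\nabla w)$. Insert these in $-\int(a_g\nabla u-b_gu)\cdot\nabla(w^2u)$ and use $\int Ub_g\cdot\nabla U=-\frac12\int c_gU^2$. For $g=\mu$, this identity is used in \cite{CTW,CM1}.

\begin{lem}\label{lem:Q}
For every weight $w$,
\begin{gather}
|q_w(g;u)|+\sup_n|q_{\chi_nw}(g;u)|\lesssim N(g)\|u\|^2_{H^1_{v,*}(w)},\label{eq:Qdiag}\\
\|Q(g,u)\|_{H^{-1}_{v,*}(w)}\lesssim N(g)\|u\|_{H^1_{v,*}(w_{-1})}.\label{eq:Qoff}
\end{gather}
Moreover, $q_{\chi_nw}(g;u)\to q_w(g;u)$ for $u\in H^1_{v,*}(w)$.
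\end{lem}

\begin{proof}
For \eqref{eq:Qdiag}, bound each term of \eqref{eq:q} by Lemma~\ref{lem:coef}(a) and \eqref{eq:gradw}. The same bounds give the limit by dominated convergence. For \eqref{eq:Qoff}, let $\phi\in C_c^\infty$ and $\eta=w^{-2}\nabla(w^2\phi)$. Then
$$
\Big|\int Q(g,u)\phi\,w^2\Big|=\Big|\int(a_g\nabla u-b_gu)\cdot\eta\,w^2\Big|
\lesssim N(g)\int\big(|\nabla u|_v+\jv^{1+\gamma/2}|u|\big)|\eta|_v\,w^2 .
$$
We conclude because $\int|\eta|_v^2w^2\lesssim\|\phi\|^2_{H^1_{v,*}(w)}$ and $\jv^{1+\gamma/2}w=\jv^{(\gamma+\sigma)/2}w_{-1}$.
\end{proof}

The loss of weight in \eqref{eq:Qoff} is exactly what the weights $w_j$ can absorb.

\begin{lem}\label{lem:comm}
Let $w\in\cW$, $0\le j\le3$ and $\cC_j(g,u)=\nabla_x^jQ(g,u)-Q(g,\nabla_x^ju)$. Then
$$
\|\cC_j(g,u)\|_{L^2_x(H^{-1}_{v,*}(w_j))}\lesssim\|g\|_{\bar X}\|u\|_{Y(w)} .
$$
\end{lem}

\begin{proof}
By Leibniz's rule and \eqref{eq:Qoff}, it suffices to bound the $L^2_x$ norm of
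$$
N(\nabla_x^{j-i}g)\,\|\nabla_x^iu\|_{H^1_{v,*}(w_{j-1})},\qquad0\le i<j .
$$
As $w_j$ is nonincreasing in $j$, the norm of $u$ in $H^{j-1}_x(H^1_{v,*}(w_{j-1}))$ is controlled by $\|u\|_{Y(w)}$. For $j-i=1,2,3$, apply H\"older's inequality with exponents $(\infty,2)$, $(4,4)$, $(2,\infty)$ respectively. Then use \eqref{eq:N} and the embeddings $H^2_x\subset L^\infty_x$ and $H^1_x\subset L^4_x$ for Hilbert-valued functions.
\end{proof}

\subsection{Dissipativity}
For Maxwellian molecules we need one known eigenvalue of $\cL$ (see \cite{LMPX} for the whole spectrum), in order to reach the full rate with polynomial weights.

\begin{lem}\label{lem:eight}
If $\gamma=0$, then $\lambda_0\le8$.
\end{lem}

\begin{proof}
The polynomial $p=|v|^4-10|v|^2+15$ satisfies $(\Delta-v\cdot\nabla)p=-4p$. It is therefore orthogonal in $L^2(\mu\,dv)$ to all polynomials of degree at most $2$, such as the entries of $a(v'-\cdot)$ for fixed $v'$. Hence $\Pi_0(p\mu)=0$ and $Q(p\mu,\mu)=0$. Moreover $b_\mu=-a_\mu v=-2v$ and $p$ is radial, so
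$$
\Lambda(p\mu)=\nabla\cdot(\mu\,a_\mu\nabla p)=2\nabla\cdot(\mu\nabla p)=-8p\mu .
$$
Apply Theorem~\ref{thm:MN} to $p\mu$.
\end{proof}

\begin{lem}\label{lem:diss}
There are $M,\delta,\rho>0$ such that, for $w\in\cW$, $0\le j\le3$ and $\|g\|_{\bar X}\le\rho$, at every $x\in\T^3$,
$$
q_{w_j}(\mu+g;u)-M\|\one_{|v|\le M}u\|^2_{L^2_v(w_j)}\le-\lambda_w\|u\|^2_{L^2_v(w_j)}-\delta\|u\|^2_{H^1_{v,*}(w_j)} .
$$
\end{lem}

\begin{proof}
Consider first any weight $w$, and write $\nabla w=\omega\,v\,w$, so that $\omega=k\jv^{-2}$ or $\omega=k\jv^{-2}+rs\jv^{s-2}$. By Lemma~\ref{lem:coef}(b), for some $c_0>0$,
$$
q_w(\mu;u)\le-c_0\int|\nabla(wu)|_v^2+\int\psi_w\,(wu)^2,\qquad\psi_w=(\omega^2-\omega)\,a_\mu v\cdot v-\tfrac12c_\mu .
$$
The function $\psi_w$ is locally bounded, and $\jv^{-\gamma-\sigma}\psi_w\to-\kappa(w)<0$ at infinity, where
$$
\kappa(w)=\begin{cases}2k-\gamma-3&\text{if }\sigma=0,\\2rs&\text{if }0<\sigma<2,\\4r(1-2r)&\text{if }\sigma=2.\end{cases}
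$$
We claim that, for $\delta'$ small and $M$ large, all the weights $w_j$ in the statement satisfy
\begin{equation}\label{eq:psi}
\psi_{w_j}-M\one_{|v|\le M}\le-\lambda_w-\delta'\jv^{\gamma+\sigma}.
\end{equation}
This is clear if $\lambda_w=0$ or $\gamma+\sigma>0$. Under {\bf (H0)} there remains only $w=m$ with $\gamma+\sigma=0$, and then we must check that $\lambda<\kappa(m_j)$. If $\gamma=-2$ and $\sigma=2$, this follows from \eqref{eq:lambda1}. If $\gamma=\sigma=0$, then $\kappa(m_j)\ge2k-9>8\ge\lambda_0$ by Lemma~\ref{lem:eight}.

Now \eqref{eq:psi} and \eqref{eq:equiv} give the result for $g=0$. The form $q$ is linear in its first argument, so \eqref{eq:Qdiag} and \eqref{eq:N} give it for $\rho$ small, after halving $\delta$.
\end{proof}

\subsection{Well-posedness}
The next lemma justifies energy estimates for weak solutions. It and the existence argument after it are standard; compare \cite[Appendix A]{Degond}.

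\begin{lem}\label{lem:energy}
Let $w$ be a weight, and let $u\in L^2((0,T)\times\T^3;L^2_v(w)\cap H^1_{v,*}(w))$ solve weakly
$$
\partial_tu+v\cdot\nabla_xu=Q(G,u)+h,\qquad u_{|t=0}\in L^2_{x,v}(w),
$$
where $N(G)\in L^\infty_{t,x}$ and $h\in L^2_{t,x}(H^{-1}_{v,*}(w))$. Then $u\in C([0,T];L^2_{x,v}(w))$, its squared norm is absolutely continuous, and
$$
\frac12\frac d{dt}\|u\|^2_{L^2_{x,v}(w)}=\int_{\T^3}q_w(G;u)\,dx+\la h,u\ra_{L^2_{x,v}(w)} .
$$
The same identity holds with $u$ replaced by $u_-=\min\{u,0\}$.
\end{lem}

\begin{proof}
The function $U=\chi_nwu$ has compact support in $v$ and belongs to $L^2_{t,x}H^1_v$. Also $Z=(\partial_t+v\cdot\nabla_x)U$ belongs to $L^2_{t,x}H^{-1}_v$, as $a_G$ and $b_G$ are locally bounded. Mollify in $x$; this commutes with the transport operator. The mollified function has its time derivative in $L^2_{t,x}H^{-1}_v$, so the usual chain rule applies to the squared $L^2$ norms of this function and of its negative part. In both cases the transport term integrates to zero. Applied to differences, the first identity shows that the mollifications are Cauchy in $C([0,T];L^2)$. In the limit,
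$$
\tfrac12\tfrac d{dt}\|U\|_{L^2}^2=\la Z,U\ra,\qquad\tfrac12\tfrac d{dt}\|U_-\|_{L^2}^2=\la Z,U_-\ra .
$$
By \eqref{eq:ibp} and $\nabla_vu_-=\one_{u<0}\nabla_vu$, these are the desired identities with $\chi_nw$ in place of $w$. As $n\to\infty$, their right-hand sides converge in $L^1(0,T)$ by Lemma~\ref{lem:Q}. Hence $\|\chi_nu(t)\|_{L^2(w)}$ converges to $\|u(t)\|_{L^2(w)}$ uniformly in $t$. This gives both the identities and the continuity of $u$.
\end{proof}

We now prove the inequality on which the rest of the paper rests.

\begin{prop}\label{prop:linear}
After decreasing $\rho$, the following holds. Let $w\in\cW$, $T>0$, $\theta\in\{0,1\}$, $\|g\|_{L^\infty(0,T;\bar X)}\le\rho$, $u_0\in X(w)$ and $h\in L^2(0,T;Y'(w))$. Then the problem
\begin{equation}\label{eq:linear}
\partial_tu=\cB u+\theta\cA u+Q(g,u)+h,\qquad u_{|t=0}=u_0,
\end{equation}
has a unique weak solution in $V=L^2(0,T;X(w)\cap Y(w))$. It belongs to $C([0,T];X(w))$ and satisfies
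\begin{equation}\label{eq:key}
\frac d{dt}\|u\|^2_{X(w)}+2\lambda_w\|u\|^2_{X(w)}+\delta\|u\|^2_{Y(w)}\le C\big(\theta\|u\|^2_{\bar X}+\|h\|^2_{Y'(w)}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:gronwall}
\|u\|_{L^\infty(0,T;X(w))}+\|u\|_{L^2(0,T;Y(w))}\le C_T\big(\|u_0\|_{X(w)}+\|h\|_{L^2(0,T;Y'(w))}\big).
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1. The estimate.} Let $u\in V$ be a weak solution. For $0\le j\le3$, apply Lemma~\ref{lem:energy} to the components of $\nabla_x^ju$, with weight $w_j$, coefficient $G=\mu+g$ and source
$$
-M\one_{|v|\le M}\nabla_x^ju+\cC_j(g,u)+\theta\cA\nabla_x^ju+\nabla_x^jh .
$$
Sum over $j$ and use Lemmas~\ref{lem:diss}, \ref{lem:comm} and \ref{lem:coef}(c). This gives
$$
\frac12\frac d{dt}\|u\|^2_{X(w)}+\lambda_w\|u\|^2_{X(w)}+\delta\|u\|^2_{Y(w)}
\le C\big(\rho\|u\|_{Y(w)}+\theta\|u\|_{\bar X}+\|h\|_{Y'(w)}\big)\|u\|_{Y(w)} .
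$$
For $\rho$ small, Young's inequality yields \eqref{eq:key}. Since $\|u\|_{\bar X}\lesssim\|u\|_{X(w)}$, Gronwall's lemma gives \eqref{eq:gronwall}, and hence uniqueness.

\smallskip
{\it Step 2. Existence.} We use Lions' theorem \cite[Chapter III, Theorem 1.1]{Lions}. Let $\cD$ be a pre-Hilbert space continuously embedded in a Hilbert space $V$. Let $\cE$ be a bilinear form on $V\times\cD$ such that $\cE(\cdot,\phi)$ is continuous for each $\phi$, and $\cE(\phi,\phi)\gtrsim\|\phi\|_{\cD}^2$. The theorem states that every continuous linear form on $\cD$ equals $\cE(u,\cdot)$ for some $u\in V$.

Give our space $\cD$ of test functions the squared norm $\|\phi\|_V^2+\|\phi(0)\|^2_{X(w)}$. We have $\la u,\phi\ra_{X(w)}=\int uJ\phi$, where $J=\sum_{j=0}^3w_j^2(-\Delta_x)^j$, and we use this formula also when $u$ is a distribution. Expansion in Fourier series in $x$ shows that $J$ is a bijection of $\cD$. With $Lu=\cB u+\theta\cA u+Q(g,u)$, set
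$$
\cE(u,\phi)=-\int_0^T\la u,\partial_t(e^{-2\beta t}\phi)\ra_{X(w)}+e^{-2\beta t}\la Lu,\phi\ra_{X(w)}\,dt .
$$
This is continuous in $u\in V$ for fixed $\phi$, and
$$
\cE(\phi,\phi)=\tfrac12\|\phi(0)\|^2_{X(w)}+\int_0^Te^{-2\beta t}\big(\beta\|\phi\|^2_{X(w)}-\la L\phi,\phi\ra_{X(w)}\big)\,dt .
$$
The bounds of Step 1 give $\la L\phi,\phi\ra_{X(w)}\le C\|\phi\|^2_{X(w)}-\frac\delta2\|\phi\|^2_{Y(w)}$, so $\cE$ is coercive for $\beta$ large. There is thus $u\in V$ with
$$
\forall\,\phi\in\cD,\qquad\cE(u,\phi)=\la u_0,\phi(0)\ra_{X(w)}+\int_0^Te^{-2\beta t}\la h,\phi\ra_{X(w)}\,dt .
$$
As $e^{-2\beta t}J\phi$ ranges over all of $\cD$, the function $u$ is a weak solution of \eqref{eq:linear}.
\end{proof}

Taking $g=h=0$ defines semigroups $e^{t\cB}$ and $e^{t\Lambda}$ on the three spaces $X(w)$. They are consistent, by uniqueness in $\bar X$. On $E\cap X_\mu$, the semigroup $e^{t\Lambda}$ agrees with that of Theorem~\ref{thm:MN}. Indeed, the difference of the two solutions satisfies the hypotheses of Lemma~\ref{lem:energy} with weight $\bar m$, and the case $j=0$ of Step 1 shows that it vanishes.

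We also record the conservation laws. For $\varphi\in\{1,v_i,|v|^2\}$, Lemma~\ref{lem:coef}(a) and dominated convergence give
$$
\lim_{n\to\infty}\int Q(g,u)\chi_n\varphi\,dv=\iint\big(a(v-v_*):\nabla^2\varphi(v)+2b(v-v_*)\cdot\nabla\varphi(v)\big)g(v_*)u(v)\,dv_*\,dv,
$$
and the integrals on the left are $O(N(g)N(u))$ uniformly in $n$. The kernel on the right equals $0$, $2b_i(v-v_*)$ or $-4|v-v_*|^\gamma(|v|^2-|v_*|^2)$, and so is antisymmetric in $(v,v_*)$. Testing the equations against $\chi_n\varphi$, we conclude that
\begin{equation}\label{eq:cons}
\Pi_0e^{t\Lambda}=e^{t\Lambda}\Pi_0=\Pi_0,\qquad\Pi_0f(t)=\Pi_0f_0\quad\text{for weak solutions of \eqref{eq:f}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lin}}
We first transfer the decay from $E$ to $X_\mu$, with the same constants.

\begin{lem}\label{lem:lax}
For $u\in X_\mu$ and $t\ge0$, we have $\|e^{t\Lambda}(I-\Pi_0)u\|_{X_\mu}\le C_0e^{-\lambda_0t}\|u\|_{X_\mu}$.
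\end{lem}

\begin{proof}
Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2_{x,v}(\mu^{-1/2})$, and let $\cR u(x,v)=u(-x,v)$. By \eqref{eq:Qoff} with $\sigma=2$ and Lemma~\ref{lem:coef}(c), $\cL$ defines a bounded form on $H^1_{v,*}(\mu^{-1/2})$. This form is symmetric, because
$$
\int\cL(\mu p)\,p'\,dv=-\frac12\iint a(v-v_*)\big(\nabla p(v)-\nabla p(v_*)\big)\cdot\big(\nabla p'(v)-\nabla p'(v_*)\big)\mu(v)\mu(v_*)\,dv\,dv_* .
$$
Fix $t>0$ and $u_0,u_0'\in X_\mu$. The functions $u(\tau)=e^{\tau\Lambda}u_0$ and $\tilde u(\tau)=\cR e^{(t-\tau)\Lambda}u_0'$ satisfy
$$
(\partial_\tau+v\cdot\nabla_x)u=\cL u,\qquad(\partial_\tau+v\cdot\nabla_x)\tilde u=-\cL\tilde u .
$$
Lemma~\ref{lem:energy}, applied to $u\pm\tilde u$ with $G=0$, gives $\frac d{d\tau}\la u,\tilde u\ra=\la\cL u,\tilde u\ra-\la\cL\tilde u,u\ra=0$. Comparing $\tau=0$ and $\tau=t$, we see that $\cR e^{t\Lambda}$ is symmetric for $\la\cdot,\cdot\ra$. So is
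$$
P=\cR e^{t\Lambda}(I-\Pi_0)=\cR e^{t\Lambda}-\Pi_0 .
$$
The operator $P$ preserves $E\cap X_\mu$, and its norm on $E$ is at most $C_0e^{-\lambda_0t}$.

Now let $u\in E\cap X_\mu$ with $\|u\|=1$. For all $n\ge1$ we have $\|P^nu\|^2=\la P^{2n}u,u\ra\le\|P^{2n}u\|$. By induction,
$$
\|Pu\|\le\|P^{2^i}u\|^{2^{-i}}\le C_0e^{-\lambda_0t}\,(C\|u\|_E)^{2^{-i}} .
$$
Letting $i\to\infty$ gives $\|e^{t\Lambda}(I-\Pi_0)u\|\le C_0e^{-\lambda_0t}\|u\|$ on $E\cap X_\mu$. Apply this to the $x$-derivatives of $u\in C_c^\infty$, which commute with $e^{t\Lambda}$ and $\Pi_0$, and conclude by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Inequality \eqref{eq:key} with $w=m$ and $\theta=0$ gives $\|e^{t\cB}u_0\|_X\le e^{-\lambda t}\|u_0\|_X$. By Lemma~\ref{lem:coef}(c), $\cA$ is bounded from $X$ to $X_\mu$. We have Duhamel's formula
$$
e^{t\Lambda}u_0=e^{t\cB}u_0+\int_0^te^{(t-\tau)\Lambda}\cA e^{\tau\cB}u_0\,d\tau,
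$$
since both sides are weak solutions of the same problem in $L^2(0,T;\bar X\cap\bar Y)$ for every $T$. Apply $I-\Pi_0$, which leaves the left-hand side unchanged by \eqref{eq:cons}. Both $X$ and $X_\mu$ embed in $\bar X$, so Lemma~\ref{lem:lax} yields
$$
\|e^{t\Lambda}u_0\|_{\bar X}\lesssim\Big(e^{-\lambda t}+\int_0^te^{-\lambda_0(t-\tau)}e^{-\lambda\tau}\,d\tau\Big)\|u_0\|_X\lesssim e^{-\lambda t}\|u_0\|_X .\qedhere
$$
\end{proof}

\section{The nonlinear equation}\label{sec:NL}

Fix $\lambda_2\in(0,\lambda_1)$. We use the results of Section~\ref{sec:lin} with some $\lambda\in(\lambda_2,\lambda_1)$ and the corresponding $\rho$.

\subsection{Nonlinear estimates}
Write $\nabla_x^jQ(g,u)=Q(g,\nabla_x^ju)+\cC_j(g,u)$. Bound the first term by \eqref{eq:Qoff}, \eqref{eq:N} and \eqref{eq:room}, and the second by Lemma~\ref{lem:comm}. This gives
\begin{equation}\label{eq:bilinear}
\|Q(g,u)\|_{\bar Y'}\lesssim\|g\|_{\bar X}\|u\|_Y .
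\end{equation}

Let $T>0$ and $f_0\in X$. For $g$ in the closed ball $B_\rho$ of radius $\rho$ in $C([0,T];\bar X)$, let $\Phi(g)\in C([0,T];X)$ be the solution of
$$
\partial_tu=\Lambda u+Q(g,u),\qquad u_{|t=0}=f_0,
$$
given by Proposition~\ref{prop:linear}. Note that $\Phi(0)(t)=e^{t\Lambda}f_0$.

\begin{lem}\label{lem:Phi}
For all $g,g'\in B_\rho$,
\begin{gather}
\|\Phi(g)\|_{L^\infty(0,T;X)}+\|\Phi(g)\|_{L^2(0,T;Y)}\le C_T\|f_0\|_X,\label{eq:Phi1}\\
\|\Phi(g)-\Phi(g')\|_{L^\infty(0,T;\bar X)}\le C_T\|f_0\|_X\,\|g-g'\|_{L^\infty(0,T;\bar X)}.\label{eq:Phi2}
\end{gather}
\end{lem}

\begin{proof}
The first bound is \eqref{eq:gronwall} with $w=m$. The difference $d=\Phi(g)-\Phi(g')$ solves
$$
\partial_td=\Lambda d+Q(g,d)+Q(g-g',\Phi(g')),\qquad d_{|t=0}=0 .
$$
Apply \eqref{eq:gronwall} with $w=\bar m$, and bound the source by \eqref{eq:bilinear} and \eqref{eq:Phi1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

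\subsubsection{Contraction over a fixed time}

\begin{prop}\label{prop:step}
There are $T,\eps>0$, depending on $\lambda_2$, with the following property. If $\Pi_0f_0=0$ and $\|f_0\|_X\le\eps$, then $\Phi$ has a fixed point $f\in B_\rho$, and
\begin{equation}\label{eq:step}
\|f(T)\|_X\le e^{-\lambda_2T}\|f_0\|_X .
\end{equation}
\end{prop}

\begin{proof}
Let $T>0$ be arbitrary for the moment. If $\eps$ is small in terms of $T$, Lemma~\ref{lem:Phi} shows that $\Phi$ is a contraction of $B_\rho$ into itself. Let $f$ be its fixed point. Taking $g=f$ and $g'=0$ in \eqref{eq:Phi2}, and using \eqref{eq:Phi1}, we get $\|f(t)-e^{t\Lambda}f_0\|_{\bar X}\le C_T\|f_0\|_X^2$ on $[0,T]$. By Theorem~\ref{thm:lin},
$$
\|f(t)\|_{\bar X}\le\big(Ce^{-\lambda t}+C_T\eps\big)\|f_0\|_X,\qquad0\le t\le T .
$$
Now integrate \eqref{eq:key} with $w=m$, $\theta=1$, $g=f$ and $h=0$:
\begin{align*}
\|f(T)\|_X^2&\le e^{-2\lambda T}\|f_0\|_X^2+C\int_0^Te^{-2\lambda(T-t)}\|f(t)\|_{\bar X}^2\,dt\\
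&\le\big(C_1(1+T)e^{-2\lambda T}+C_T\eps^2\big)\|f_0\|_X^2,
\end{align*}
where $C_1$ does not depend on $T$. Since $\lambda>\lambda_2$, we can choose $T$ so that the first term in the parentheses is at most $\frac12e^{-2\lambda_2T}$. We then choose $\eps$ so that the second term is too.
\end{proof}

\subsubsection{Cauchy problem in the close-to-equilibrium setting}\label{sec:cauchy}
Let $\eps=\eps(\lambda_2)$ and $T$ be given by Proposition~\ref{prop:step}, and suppose that $\Pi_0f_0=0$ and $\|f_0\|_X\le\eps$.

\smallskip
{\it Existence.} The fixed point $f$ solves \eqref{eq:f} on $[0,T]$. By \eqref{eq:cons} and \eqref{eq:step}, $f(T)$ satisfies the same hypotheses as $f_0$. Iterating, we obtain a global weak solution $f\in C([0,\infty);X)$ with $\sup_t\|f(t)\|_{\bar X}\le\rho$. By \eqref{eq:Phi1}, for all integers $n\ge0$,
$$
\|f\|_{L^\infty(nT,(n+1)T;X)}+\|f\|_{L^2(nT,(n+1)T;Y)}\le C_Te^{-\lambda_2nT}\|f_0\|_X .
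$$
This gives \eqref{eq:bound}, and also \eqref{eq:decay} for the rate $\lambda_2$ fixed above.

\smallskip
{\it Uniqueness.} Let $f'$ be any global weak solution with datum $f_0$. Then $d=f-f'$ solves
$$
\partial_td=\Lambda d+Q(f,d)+Q(d,f'),\qquad d_{|t=0}=0 .
$$
By \eqref{eq:bilinear}, the source $Q(d,f')$ is locally square integrable in time with values in $\bar Y'$. Inequality \eqref{eq:key} with $w=\bar m$ therefore gives
$$
\frac d{dt}\|d\|_{\bar X}^2\le C\big(1+\|f'\|_Y^2\big)\|d\|_{\bar X}^2,
$$
and $d=0$ by Gronwall's lemma.

\smallskip
{\it Positivity.} The function $F=\mu+f$ solves \eqref{eq:landau}. Lemmas~\ref{lem:energy} and \ref{lem:diss} give
$$
\frac12\frac d{dt}\|F_-\|^2_{L^2_{x,v}(\bar m)}=\int_{\T^3}q_{\bar m}(\mu+f;F_-)\,dx\le M\|F_-\|^2_{L^2_{x,v}(\bar m)} .
$$
Hence $F_-$ vanishes for all times if it vanishes initially.

\subsubsection{Convergence to equilibrium}
It remains to make the smallness condition independent of the rate. Set $\eps_0=\eps(\lambda_1/2)$. If $\Pi_0f_0=0$ and $\|f_0\|_X\le\eps_0$, Section~\ref{sec:cauchy} gives every assertion of Theorem~\ref{thm:main}, except that \eqref{eq:decay} is known only with rate $\lambda_1/2$.

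Let $\lambda_2\in(0,\lambda_1)$ be arbitrary. By the decay already obtained, there is a time $t_0$, independent of $f_0$, such that $\|f(t_0)\|_X\le\eps(\lambda_2)$. Apply Section~\ref{sec:cauchy} with rate $\lambda_2$ to the datum $f(t_0)$. By uniqueness the resulting solution is $f(t_0+\cdot)$, so that
$$
\|f(t)\|_X\lesssim e^{-\lambda_2(t-t_0)}\|f(t_0)\|_X\qquad(t\ge t_0).
$$
Together with \eqref{eq:bound}, this proves \eqref{eq:decay} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
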